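# Light singlet dark matter in two-Higgs-doublet models: the pseudoscalar window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the Type I and Type II two-Higgs-doublet models with a real singlet dark matter particle $S$ (2HDMS), identifying the lighter CP-even boson with the 125 GeV state. The scan of Drozd, Grzadkowski, Gunion and Jiang found no viable Type I point below about 55 GeV. We show analytically that Type I gives the observed relic density at **every mass from 5 to 55 GeV**, through annihilation into a slightly heavier pseudoscalar $A$. Our solutions have an absolutely stable vacuum, a tree-level nucleon cross section below $10^{-49}\,{\rm cm}^2$ and a negligible annihilation rate today. We also derive a converse. For $5\le m_S\le40$ GeV and $\tan\beta\ge2$, xenon limits and the invisible Higgs width force $m_A<2m_S$ in Type I and $m_A<3m_S$ in Type II. This bound covers all blind spots and isospin-violating couplings, and it uses neither a scan nor indirect detection. Our solutions lower the Higgs diphoton rate by about 10%, which is their main experimental tension and their sharpest test.

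## I. Introduction

Direct searches have removed most of the parameter space in which light thermal dark matter (DM) annihilates through the Higgs boson. The LZ limit on the spin-independent cross section reaches $2\times10^{-48}\,{\rm cm}^2$ near 40 GeV [2], and XENONnT excludes $6\times10^{-45}\,{\rm cm}^2$ at 5 GeV [3]. A second doublet supplies a second portal, so one may ask whether it rescues light DM.

Drozd, Grzadkowski, Gunion and Jiang [1] studied this question by a scan. They found many solutions above 55 GeV. Below this mass they found none in Type I and only a few, near 6 GeV or lower, in Type II. Their sample contained no points with $m_A<m_h/2$.

Later work found light Type II solutions with a light $A$ or a light CP-even scalar, using isospin violation or a resonance [4,5]. Those spectra have charged Higgs masses near or below 630 GeV, whereas $\bar B\to X_s\gamma$ now requires $m_{H^\pm}>670$ GeV [6]. For $m_H,m_A>130$ GeV, a Type II scan including Fermi-LAT data disfavoured $10<m_S<50$ GeV [5]. In Type I, Altmannshofer, Maddock and Profumo [7] reported a tuned "doubly blind spot" at $m_S=45$ GeV.

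In this paper we construct Type I solutions throughout $5\le m_S\le55$ GeV, and we show that up to 40 GeV they cannot exist without a light $A$. The mechanism, annihilation into slightly heavier states, is due to Griest and Seckel [8] (see also [9]). The closest application is that of Herms, Jana, Vishnu and Saad [10], who used a light doublet scalar with free leptonic Yukawa couplings to obtain sub-GeV DM. The new ingredients here are the realization within the unmodified Type I model and the converse bound.

We work at leading order and use the standard Boltzmann equation, as in [1]. We include tree-level two- and three-body final states, pairs of virtual weak bosons, and the loop-induced $gg$, $\gamma\gamma$ and $Z\gamma$ channels. All numbers follow directly from the displayed formulae.

Section II lists the Higgs-sector inputs. Section III presents the model and Sec. IV the experimental constraints. The results are derived in Sec. V, and Sec. VI contains our conclusions. The appendices treat the vacuum, the annihilation rates and the thermal averages.

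## II. The Higgs sector and LHC data

We take $m_h=125\ {\rm GeV}\le m_H$ and $v=246$ GeV, and write $s_\beta=\sin\beta$, $c_\beta=\cos\beta$. A fermion coupled to the doublet $H_i$ has the normalized couplings

$$C_1^h=-\frac{\sin\alpha}{c_\beta},\qquad C_1^H=\frac{\cos\alpha}{c_\beta},\qquad C_2^h=\frac{\cos\alpha}{s_\beta},\qquad C_2^H=\frac{\sin\alpha}{s_\beta}.$$

Up-type quarks (U) always couple to $H_2$. Down-type quarks and leptons (D) couple to $H_2$ in Type I and to $H_1$ in Type II.

For the converse bound we assume

$$\tan\beta\ge2,\qquad|\cos(\beta-\alpha)|\le0.32,\qquad0.9\le C_U^h\le1.1,\qquad|C_D^h|\le1.15,\tag{1}$$

together with $m_{H^\pm}\ge80$ GeV in Type I and $m_{H^\pm}\ge120$ GeV in Type II. Flavour data disfavour smaller $\tan\beta$ unless $H^\pm$ is very heavy [11]. The other conditions keep $h$ close to the observed state, and they allow either sign of $C_D^h$.

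A pseudoscalar below $m_h/2$ requires a small $hAA$ coupling [12]. Recent collider analyses find that such a state is still allowed in Type I [13,14]. We rely on them for the status of the doublet sector and have not recast LHC searches ourselves.

## III. 2HDMS models

Let $u_i=2H_i^\dagger H_i-v_i^2$. The CP-conserving potential of [1], with its softly broken $\mathbb Z_2$, can be written up to a constant as

$$\begin{aligned}V={}&\tfrac18\left(\lambda_1u_1^2+\lambda_2u_2^2+2\lambda'u_1u_2\right)+\frac{2m_{H^\pm}^2}{v^2}\left(|H_1|^2|H_2|^2-|H_1^\dagger H_2|^2\right)\\&+\frac{2M^2}{v^2}\left({\rm Re}\,H_1^\dagger H_2-\tfrac12v_1v_2\right)^2+\frac{2m_A^2}{v^2}\left({\rm Im}\,H_1^\dagger H_2\right)^2\\&+\tfrac12\left(m_S^2+\kappa_1u_1+\kappa_2u_2\right)S^2+\frac{\lambda_S}{4!}S^4.\end{aligned}\tag{2}$$

The usual parameters are $m_{12}^2=M^2s_\beta c_\beta$ and

$$\lambda_3=\lambda'+\frac{2m_{H^\pm}^2}{v^2},\qquad\lambda_4=\frac{M^2+m_A^2-2m_{H^\pm}^2}{v^2},\qquad\lambda_5=\frac{M^2-m_A^2}{v^2}.$$

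With $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$, the CP-even mass-squared matrix is

$$\mathcal M_{11}=\lambda_1v_1^2+M^2s_\beta^2,\qquad\mathcal M_{22}=\lambda_2v_2^2+M^2c_\beta^2,\qquad\mathcal M_{12}=(\lambda_{345}v^2-M^2)s_\beta c_\beta.$$

The portal terms are $V\supset v(\lambda_hh+\lambda_HH)S^2$, where

$$\lambda_h=-\kappa_1c_\beta\sin\alpha+\kappa_2s_\beta\cos\alpha,\qquad\lambda_H=\kappa_1c_\beta\cos\alpha+\kappa_2s_\beta\sin\alpha.$$

### A. Perturbativity and unitarity

As in [1], we require $|\kappa_i|,\lambda_S\le4\pi$ and bound the eigenvalues of the scalar scattering matrix by $8\pi$. These eigenvalues include $\lambda_3\pm\lambda_4$ and $\lambda_3+2\lambda_4\pm3\lambda_5$ [15].

The coupling $\lambda_{345}$ is the average of $\lambda_3+2\lambda_4+3\lambda_5$, $\lambda_3+\lambda_4$ and $\lambda_3-\lambda_4$ with weights $\frac13,\frac12,\frac16$. Each of $6\lambda_5$ and $3(\lambda_4+\lambda_5)$ is a difference of two eigenvalues. Hence

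$$|\lambda_{345}|\le8\pi,\qquad M^2\le m_X^2+\tfrac{8\pi}3v^2\qquad(X=A,H^\pm).\tag{3}$$

### B. Electroweak symmetry breaking

We require the electroweak vacuum with $\langle S\rangle=0$ to be the global minimum. Appendix A shows that this implies $M^2\ge0$ and

$$|\kappa_1|v_1\le m_H\sqrt{\lambda_S/12}+m_S\sqrt{|\kappa_1|}.\tag{4}$$

This is an analytic counterpart of the limit on the heavy portal coupling seen numerically in [1].

### C. Portal amplitudes

At squared energy $s=E^2$, exchange of $h$ and $H$ enters through

$$y_i(s)=\frac{\lambda_hC_i^h}{m_h^2-s}+\frac{\lambda_HC_i^H}{m_H^2-s},\qquad\text{equivalently}\qquad\sum_j(\mathcal M_{ij}-s\delta_{ij})v_jy_j=\kappa_iv_i.\tag{5}$$

A fermion coupled to $H_i$ sees $y_i$. Weak-boson pairs see $y_V=c_\beta^2y_1+s_\beta^2y_2$. The states $AZ$ and $H^\pm W^\mp$ see $y_A=s_\beta c_\beta(y_1-y_2)$.

Eliminating $\lambda_H$ in favour of $y_i(0)$ gives the identity

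$$y_i(s)=\frac{m_H^2\,y_i(0)}{m_H^2-s}+\frac{\lambda_hC_i^h\,s\,(m_H^2-m_h^2)}{m_h^2(m_h^2-s)(m_H^2-s)}.$$

For $0\le s<m_h^2\le m_H^2$ it implies

$$|y_i(s)|\le\frac{m_h^2|y_i(0)|+|\lambda_hC_i^h|\,s/m_h^2}{m_h^2-s}.\tag{6}$$

Direct detection constrains $y_i(0)$, and the invisible width constrains $\lambda_h$. A cancellation between $h$ and $H$ in scattering therefore cannot leave a large annihilation rate into fermions.

## IV. Experimental constraints

### A. Relic abundance

With $x=m_S/T$, the yield obeys [16]

$$\frac{dY}{dx}=-\Lambda\,(Y^2-Y_{\rm eq}^2),\qquad\Lambda=\sqrt{\frac\pi{45}}\frac{M_{\rm Pl}m_Sg_*^{1/2}\langle\sigma v\rangle}{x^2},\qquad Y_{\rm eq}=\frac{45x^2K_2(x)}{4\pi^4h_{\rm eff}}.$$

The observed $\Omega h^2=0.12$ [17] corresponds to $Y_{\rm obs}=4.36\times10^{-10}\,{\rm GeV}/m_S$.

Starting from equilibrium, $Y\ge Y_{\rm eq}$. For $x\ge x_1$ we have $Y^2-Y_{\rm eq}^2\le Y^2$. We also have $Y^2-Y_{\rm eq}^2\ge[Y-Y_{\rm eq}(x_1)]^2$ as long as $Y\ge Y_{\rm eq}(x_1)$. Integrating both inequalities gives

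$$\left[\frac1{Y_{\rm eq}(x_1)}+\int_{x_1}^\infty\Lambda\,dx\right]^{-1}\le Y(\infty)\le Y_{\rm eq}(x_1)+\left[\int_{x_1}^\infty\Lambda\,dx\right]^{-1}.\tag{7}$$

Take $x_1=20$. For $m_S\le55$ GeV one has $g_*^{1/2}\le10$ and $h_{\rm eff}\le87$ [18], so $Y_{\rm eq}(20)\ge3.36\times10^{-10}$. Then $\Omega_Sh^2\le0.12$ requires

$$\bar\sigma\equiv20\int_{20}^\infty\frac{\langle\sigma v\rangle}{x^2}dx\ \ge\ \begin{cases}1.05\times10^{-9}\ {\rm GeV}^{-2},&m_S\ge5\ {\rm GeV},\\1.32\times10^{-9}\ {\rm GeV}^{-2},&m_S\ge20\ {\rm GeV}.\end{cases}\tag{8}$$

### B. Invisible Higgs decays

The invisible width is

$$\Gamma(h\to SS)=\frac{\lambda_h^2v^2}{8\pi m_h}\sqrt{1-4m_S^2/m_h^2}.$$

The limit ${\rm BR}_{\rm inv}<0.107$ [19] corresponds to about 0.5 MeV. We impose only $\Gamma(h\to SS)\le0.65$ MeV. For $m_S\le40$ GeV this gives

$$|\lambda_h|\le0.0067.\tag{9}$$

### C. Direct detection

Define $F_U=f_{Tu}+\frac4{27}f_{TG}$ and $F_D=f_{Td}+f_{Ts}+\frac2{27}f_{TG}$, averaged over the nucleons in xenon. The form factors of [1] give $F_U=0.149$ and $F_D=0.137$. We allow any $F_U\ge0.14$ and $r\equiv F_D/F_U\ge0.8$.

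A mean square over isotopes is at least the square of the mean. The nucleon-normalized cross section therefore satisfies

$$\sigma_{\rm Xe}\ge\frac{m_N^4\,[F_Uy_U(0)+F_Dy_D(0)]^2}{\pi(m_S+m_N)^2},\tag{10}$$

with near equality in Type I. Throughout $5\le m_S\le40$ GeV, the limits of [2,3] lie below $3.9\times10^{-43}\,{\rm cm}^2\,{\rm GeV}^2/(m_S+m_N)^2$. Hence

$$m_h^2\,|F_Uy_U(0)+F_Dy_D(0)|\le10^{-3}.\tag{11}$$

## V. The low mass region

### A. Type I analysis: a light pseudoscalar

Choose any $5\le m_S\le55$ GeV, $10^{-3}\le\delta\le0.05$ and $250\le M\le400$ GeV, and set

$$m_A=(1+\delta)m_S,\quad m_{H^\pm}=M,\quad\tan\beta=200,\quad\lambda'=-\frac{2m_A^2}{v^2},\quad\lambda_1=\lambda_S=1,\quad\kappa_2=0.\tag{12}$$

The coupling $\lambda_2\simeq0.26$ is fixed by $m_h$.

**Result 1.** *For every choice (12), the observed relic density is reached at some $\kappa_1$ with*

$$2\times10^{-4}<\frac{\kappa_1}{m_S/{\rm GeV}}<3.5\times10^{-3}\,e^{30\delta}.\tag{13}$$

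*At this point the electroweak vacuum is the global minimum, and perturbativity and unitarity hold. At tree level $\sigma_{\rm Xe}<10^{-49}\,{\rm cm}^2$ and ${\rm BR}(h\to SS,AA)<10^{-3}$. The annihilation rate today is below $3\times10^{-29}\,{\rm cm^3/s}$.*

We verify the constraints on the wider range $0<\kappa_1\le0.05\,m_S/{\rm GeV}$, which contains (13). We then turn to the relic density.

*Vacuum.* Since $|\lambda'|<0.12$, we have $\lambda_1\lambda_2>\lambda'^2$, so every doublet term in (2) is non-negative. Since $u_1\ge-v_1^2$ and $\kappa_1v_1^2<m_S^2$, the singlet terms are non-negative too. Thus $V\ge0$, with equality only at the electroweak vacuum.

*Unitarity.* Put $L=2(M^2-m_A^2)/v^2\le5.3$. Then $\lambda_3=L$ and $\lambda_5=-\lambda_4=L/2$. The block of the scattering matrix that mixes $SS$ with the doublets is

$$\begin{pmatrix}3\lambda_1&3L/2&2\kappa_1\\3L/2&3\lambda_2&0\\2\kappa_1&0&\lambda_S/2\end{pmatrix}.$$

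Its row sums are below $17<8\pi$. The remaining eigenvalues [1,15] are at most 8, and all quartic vertices are below 6.

*Higgs decays.* From $\tan2\alpha=2\mathcal M_{12}/(\mathcal M_{11}-\mathcal M_{22})$ we get $0<\alpha<1.4c_\beta$. Therefore $|\cos(\beta-\alpha)|\le0.012$ and $|\lambda_h|\le1.4\kappa_1c_\beta^2<10^{-4}$. The coefficients $D_i$ of eq. (B1) become

$$D_i=s_\beta^2c_\beta^2\,(\lambda_iv^2+2m_A^2-2M^2),\qquad|D_i|\le8\ {\rm GeV}^2.$$

It follows that $|g_{hAA}|<0.08$ GeV. Both exotic widths of $h$ are below 1 keV.

*Other collider properties.* The near equality $m_H\simeq m_{H^\pm}$ protects the $T$ parameter, and $e^+e^-\to HA$ is closed at LEP. The Yukawa couplings of the new bosons are below 1% of SM strength. The proper decay length of $A$ is below $2\,\mu$m, and ${\rm BR}(H\to SS)<10^{-3}$. The collider signatures are thus those of the pure Type I model with a promptly decaying light $A$ [13,14].

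*Direct detection.* Equation (5) gives

$$y_2(0)=-\frac{\kappa_1c_\beta^2(M^2-2m_A^2)}{m_h^2m_H^2},\qquad\text{so}\qquad m_h^2|y_2(0)|\le\kappa_1\cot^2\beta.$$

Then $\sigma_{\rm Xe}<8\times10^{-50}\,{\rm cm}^2$ for any $F_U+F_D\le0.35$.

*Annihilation today.* The process $SS\to AA$ needs a centre-of-mass speed above $0.04c$. It is closed in galaxies and at recombination. The formulae of Appendix B bound $Af\bar f$ through a virtual $A$ by $8\times10^{-13}\,{\rm GeV}^{-2}$ and $AZ^*$ by $2\times10^{-13}\,{\rm GeV}^{-2}$. The $f\bar f$ and $\gamma\gamma$ rates are each below $10^{-13}\,{\rm GeV}^{-2}$. The total is about a thousand times smaller than the thermal rate, or less.

*Relic density.* For $x\ge20$ the width of $A$ exceeds $10^9$ times the Hubble rate, so $A$ stays in equilibrium. Since the $D_i$ are so small, the $SSAA$ amplitude equals $2\kappa_1$ to better than 1% for $E\le200$ GeV, even on the $h$ pole. Higher energies carry a relative thermal weight below $e^{-25}$. Appendix C then gives

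$$\langle\sigma v\rangle_{AA}\le\frac{1.02\,\kappa_1^2}{16\pi m_S^2}\quad(x\ge20),\qquad\langle\sigma v\rangle_{AA}\ge\frac{\kappa_1^2\,e^{-2\delta x}}{53\,m_S^2\sqrt x}\quad(x\ge25).\tag{14}$$

At the lower end of (13), the first bound is $8.2\times10^{-10}\,{\rm GeV}^{-2}$. The other channels, suppressed by $\cot^2\beta$ or by a loop, add less than $10^{-11}\,{\rm GeV}^{-2}$. Condition (8) fails, so $\Omega_Sh^2>0.12$.

At the upper end, use (7) with $x_1=25$. Here $Y_{\rm eq}(25)=2.71\times10^{-10}/h_{\rm eff}<Y_{\rm obs}/2$, because $h_{\rm eff}>1.25\,m_S/{\rm GeV}$ over our mass range. On $25\le x\le30$ we have $g_*^{1/2}\ge5$ [18], and so

$$\int_{25}^{30}\frac{g_*^{1/2}\langle\sigma v\rangle}{x^2}dx\ge\frac{5\,(3.5\times10^{-3})^2}{53\ {\rm GeV}^2}\int_{25}^{30}\frac{dx}{x^{5/2}}=1.47\times10^{-9}\ {\rm GeV}^{-2}.$$

This exceeds the value $1.43\times10^{-9}\,{\rm GeV}^{-2}$ that suffices for $\int\Lambda\,dx>2/Y_{\rm obs}$. Hence $\Omega_Sh^2<0.12$. The relic density is continuous in $\kappa_1$, which establishes Result 1.

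Two effects beyond our approximations deserve comment.

First, no symmetry protects $\kappa_2=0$. At large $\tan\beta$, loops of $H$ and $H^\pm$ generate

$$\Delta\lambda_h(q^2)=\frac{3\kappa_1L}{32\pi^2}\int_0^1dz\,\ln\frac{M^2-z(1-z)q^2}{\mu^2}.$$

This vanishes at $q^2=0$ if $\kappa_2=0$ is imposed at $\mu=M$. Near 30 GeV, LZ requires that condition to an accuracy of about $2\times10^{-4}$. The remainder obeys $|\Delta\lambda_h(m_h^2)|<9\times10^{-4}\kappa_1$. It keeps ${\rm BR}(h\to SS)$ below 2% and adds less than $10^{-11}\,{\rm GeV}^{-2}$ to annihilation today.

Second, early kinetic decoupling [20] can shift the required coupling. The upper bound in (14) holds for any momentum distribution, so the lower end of (13) is unaffected. For the other end, take $\delta\le0.02$ and $\kappa_1=0.05\,m_S/{\rm GeV}$. Both annihilation and $SA\to SA$ scattering then run at roughly a hundred Hubble rates or more until $Y_{\rm eq}$ has fallen to $Y_{\rm obs}/10$. We therefore expect a solution to persist within the wider range checked above. This last step is a rate estimate and is not part of Result 1.

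### B. Type I analysis: a heavier pseudoscalar

**Result 2.** *Let $5\le m_S\le40$ GeV. Assume the conditions of Secs. II, III A and III B, and the limits (9) and (11). Then $\Omega_Sh^2\le0.12$ requires $m_A<2m_S$ in Type I and $m_A<3m_S$ in Type II.*

Consider Type I first, and suppose $m_A\ge2m_S$. Equation (11) gives $m_h^2|y_2(0)|\le0.004$. For $E\le120$ GeV, eqs. (6) and (9) then give

$$|y_2(s)|\le\frac{0.011}{m_h^2-s}.\tag{15}$$

This suppresses the fermionic channels. It does not bound $\lambda_H$, because $H$ may be fermiophobic. For that we use the vacuum condition (4) together with

$$\lambda_H\cos\alpha=\kappa_1c_\beta+\lambda_h\sin\alpha,\qquad\frac{\lambda_H\sin\alpha}{m_H^2}=s_\beta y_2(0)-\frac{\lambda_h\cos\alpha}{m_h^2}.$$

Since $|\lambda_H|\le|\lambda_H\cos\alpha|+|\lambda_H\sin\alpha|$, we obtain

$$\frac{m_h^2|\lambda_H|}{m_H^2}\le\frac{m_h\sqrt{\pi/3}+m_S\sqrt{4\pi}}v+2|\lambda_h|+0.004\le1.12.$$

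With (1), it follows that

$$|y_V|\le\frac{0.366}{m_h^2-s},\qquad|y_A|\le\frac{1.13}{m_h^2-s}.\tag{16}$$

Appendix B converts (15) and (16) into bounds on each channel. We divide the thermal integral at $E/m_S=2.2$, $2.5$ and $3$. Appendix C shows that the three finite intervals have weights at most $1$, $0.017$ and $3.4\times10^{-5}$ in $\bar\sigma$. It also shows that all energies above $3m_S$, including any resonance, contribute at most $1.21\times10^{-8}/m_S^2$.

The bounds grow with $E$ and $m_S$ and fall with $m_X$. We therefore evaluate them at the top of each interval and mass range, with the smallest allowed $m_X$. The exception is the $XX^*$ rate, whose prefactor $1/m_S^2$ we evaluate at the lowest mass. For $m_S\le20$ GeV a single interval suffices, except for $XX^*$, whose entry is already summed over the three weights.

**Table I.** Upper bounds on $\sigma v$ in Type I, in units of $10^{-10}\,{\rm GeV}^{-2}$. Here $X=A,H^\pm$, and $G_0$ is defined in eq. (B3).

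| $m_S$ (GeV) | 5–20 | 20–40 | 20–40 | 20–40 |
|---|---|---|---|---|
| Largest $E$ (GeV) | 60 | 88 | 100 | 120 |
| Weight | 1 | 1 | 0.017 | $3.4\times10^{-5}$ |
| $G_0$ | 20.6 | 26.9 | 35.1 | 371 |
| $f\bar f,\ gg$ | 0.3 | 0.5 | 1 | 20 |
| $V^*V^*$ | 0.4 | 0.9 | 9 | 2200 |
| $\gamma\gamma,\ Z\gamma$ | 1.4 | 6.5 | 33 | 4600 |
| $XV^*$ | 1.7 | 0.2 | 20 | 14000 |
| $XX^*$ | 0.3 | 0.1 | 5 | 14000 |
| Weighted sum | 4.1 | 8.2 | 1.2 | 1.2 |

The region $E>3m_S$ adds at most 4.9 units in the lower mass range and 0.4 in the upper one. Thus

$$\bar\sigma\le\begin{cases}9.0\times10^{-10}\ {\rm GeV}^{-2},&5\le m_S\le20\ {\rm GeV},\\1.1\times10^{-9}\ {\rm GeV}^{-2},&20\le m_S\le40\ {\rm GeV}.\end{cases}$$

Both values violate (8), which proves the Type I statement.

The doubly blind spot of [7] is the case $y_2(0)=0$, so it is included. Their 45 GeV benchmark lies just outside our range. There, eq. (6) with the present invisible-width limit puts the threshold rate into fermions below $3\times10^{-11}\,{\rm GeV}^{-2}$, far short of (8).

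### C. Type II analysis

Isospin violation can now cancel the xenon amplitude while $y_1(0)$ and $y_2(0)$ are both nonzero. The invisible width provides a second relation, because (5) implies

$$\frac{\lambda_h}{m_h^2}=c_\beta^2C_1^hy_1(0)+s_\beta^2C_2^hy_2(0).$$

Write $e=y_2(0)+ry_1(0)$. Equation (11) gives $m_h^2|e|\le0.0072$, and

$$y_1(0)=\frac{s_\beta^2C_2^h\,e-\lambda_h/m_h^2}{rs_\beta^2C_2^h-c_\beta^2C_1^h}.$$

By (1), $s_\beta^2C_2^h\ge0.72$ and $|c_\beta^2C_1^h|\le0.23$. The resulting bounds on $|y_1(0)|$ and on $|y_2(0)|\le r|y_1(0)|+|e|$ decrease with $r$ and with $s_\beta^2C_2^h$. At $r=0.8$ both are below $0.035/m_h^2$. Equation (6) then gives

$$|y_1|,\ |y_2|,\ |y_V|\le\frac{0.043}{m_h^2-s}\qquad(E\le120\ {\rm GeV}).\tag{17}$$

Suppose $m_A\ge3m_S$. Then neither $A$ nor $H^\pm$ can be produced at $E<3m_S$. In the units of Table I, fermions and gluons contribute at most 3.1 in the lower mass range and 7.5 in the upper one. The $V^*V^*$, $\gamma\gamma$ and $Z\gamma$ channels contribute less than 0.2.

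Adding the region $E>3m_S$ gives $\bar\sigma\le8.2\times10^{-10}\,{\rm GeV}^{-2}$ in both ranges. This violates (8) and completes the proof of Result 2.

What remains in Type II has $m_A<120$ GeV. Together with $m_{H^\pm}>670$ GeV [6], this requires

$$\lambda_5-\lambda_4=\frac{2(m_{H^\pm}^2-m_A^2)}{v^2}>14,$$

which exceeds $4\pi$.

### D. The diphoton rate

A light $A$ with a small $hAA$ coupling is known to reduce the diphoton rate [10,12]. Equation (B1) gives

$$g_{hH^+H^-}=g_{hAA}+\frac{2(m_{H^\pm}^2-m_A^2)}v\sin(\beta-\alpha).$$

The charged Higgs loop adds $g_{hH^+H^-}vA_0/(2m_{H^\pm}^2)$ to an SM amplitude of about $-6.5$, where the scalar loop function obeys $A_0\ge1/3$.

Result 2 makes this effect unavoidable for $5\le m_S\le30$ GeV in Type I. In that range $m_A<60$ GeV, and $\Gamma(h\to AA)\le1$ MeV gives $|g_{hAA}|\le6.7$ GeV. For any $m_{H^\pm}\ge125$ GeV the loop then contributes at least $+0.22$, which is 3% of the SM amplitude and of opposite sign.

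The family (12) predicts a diphoton signal strength of about 0.90. The Run 2 measurements are $1.04^{+0.10}_{-0.09}$ (ATLAS) and $1.12\pm0.09$ (CMS) [21]. The prediction is low by about $1.5\sigma$ and $2.4\sigma$, respectively. This tension comes from the doublet sector and does not depend on $S$.

## VI. Conclusions

The absence of Type I solutions below 55 GeV in [1] reflects the absence of light pseudoscalars in that sample. With such a state, the same model gives thermal DM at every mass from 5 to 55 GeV, below present direct detection limits. The solutions require $m_A$ within 5% of $m_S$ and small $hAA$ and $hSS$ couplings.

Up to 40 GeV, and for $\tan\beta\ge2$, a light $A$ is also necessary. Blind spots, isospin violation and a fermiophobic portal cannot replace it. The converse does not cover $m_S>40$ GeV, nor the hierarchy in which the heavier CP-even boson is the observed state.

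Further tests must come mainly from colliders. The solutions predict electroweak production of $H^\pm A$ and $HA$ with decays to $WAA$ and $ZAA$, and a diphoton deficit. A measurement that excludes the charged Higgs contribution of Sec. V D would close the region $5\le m_S\le30$ GeV for $m_{H^\pm}\ge125$ GeV.

## Appendix A: Vacuum bound

Reversing the sign of $H_1$ at the vacuum gives $V=2M^2v_1^2v_2^2/v^2$. A global minimum therefore needs $M^2\ge0$. Boundedness needs $\lambda_1\ge0$, so

$$0\le\lambda_1v_1^2\le\mathcal M_{11}\le m_H^2.$$

If $\kappa_1<0$, boundedness along $H_2=0$ requires $\kappa_1^2\le\lambda_1\lambda_S/12$. This gives (4).

If $\kappa_1>0$, keep $H_2$ at its vacuum value and set $\sqrt2H_1^0=v_1-z$, with $0<z\le4v_1$. The doublet potential is then

$$\tfrac18\lambda_1z^2(2v_1-z)^2+\tfrac12M^2s_\beta^2z^2\le\tfrac12m_H^2z^2.$$

The squared singlet mass on this path is $w=m_S^2-2\kappa_1v_1z+\kappa_1z^2$. When $w<0$, minimizing over $S$ lowers $V$ by $3w^2/(2\lambda_S)$. Hence $V\ge0$ requires $-w\le m_Hz\sqrt{\lambda_S/3}$, that is,

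$$2\kappa_1v_1\le\frac{m_S^2}z+\kappa_1z+m_H\sqrt{\lambda_S/3}.$$

The choice $z=m_S/\sqrt{\kappa_1}$ gives (4). If this choice exceeds $4v_1$, then $\kappa_1v_1<m_S\sqrt{\kappa_1}$ and (4) holds trivially.

## Appendix B: Annihilation rates

**The $SSXX$ amplitude.** Let $\eta_i$ be the CP-even fluctuation of $H_i$. Expanding (2), the squared mass of $X=A,H^\pm$ shifts by

$$(\kappa_1s_\beta^2+\kappa_2c_\beta^2)S^2+D_1\frac{\eta_1}{v_1}+D_2\frac{\eta_2}{v_2},$$

where

$$\begin{aligned}D_1&=c_\beta^2\left[(s_\beta^2\lambda_1+c_\beta^2\lambda')v^2-2s_\beta^2M^2+2m_X^2\right],\\D_2&=s_\beta^2\left[(c_\beta^2\lambda_2+s_\beta^2\lambda')v^2-2c_\beta^2M^2+2m_X^2\right].\end{aligned}\tag{B1}$$

Thus $g_{hXX}=(C_1^hD_1+C_2^hD_2)/v$. The contact and $s$-channel graphs sum to

$$g_X=2\left(\kappa_1s_\beta^2+\kappa_2c_\beta^2-D_1y_1-D_2y_2\right).$$

When the $\kappa_i$ are eliminated using (5), all quartic couplings cancel:

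$$g_X=2G-4m_X^2y_V,\qquad G=(M^2-s\,s_\beta^2)y_1+(M^2-s\,c_\beta^2)y_2.\tag{B2}$$

To bound $G$ in Type I, put $R=m_h^2/(m_h^2-s)$. Equation (5) gives

$$y_1=\frac{\kappa_1-\mathcal M_{12}\tan\beta\;y_2}{\mathcal M_{11}-s}.$$

From $0\le M^2s_\beta^2\le\mathcal M_{11}$, $\mathcal M_{11}\ge m_h^2$ and $s_\beta^2\ge0.8$ we find

$$\frac{|M^2-s\,s_\beta^2|}{\mathcal M_{11}-s}\le B\equiv\max(0.8+0.45R,\ R-1).$$

Equation (3) gives $M^2\le32.5m_h^2+m_X^2$ and $|\mathcal M_{12}|\tan\beta\le130m_h^2+m_X^2$. Using (15),

$$|G|\le G_0\max(1,m_X^2/m_h^2),\qquad G_0=B\,(4\pi+1.45R)+0.38R.\tag{B3}$$

In particular $|G|/m_{H^\pm}^2\le G_0/(80\ {\rm GeV})^2$. In Type II, eqs. (3) and (17) give $|G|/m_{H^\pm}^2\le3.2R/m_h^2$ directly.

**Fermions, gluons and weak bosons.** These rates have the form

$$\sigma v=8v^2|y|^2\,\Gamma(E)/E,\tag{B4}$$

where $\Gamma(E)$ is the width of a scalar of mass $E$ with unit coupling. For fermions and gluons we use $\Gamma/E\le5\times10^{-5}$, averaging over quarkonium resonances. For $V^*V^*$ we use $\Gamma\le7\times10^{-6}$, $4\times10^{-5}$ and $6\times10^{-4}$ GeV for $E\le90$, 100 and 120 GeV [22].

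**$XV^*$.** Put $\Delta=E-m_X$ and $\Sigma=E+m_X$, and let $n_Z=1$, $n_W=2$. Neglecting fermion masses in the weak current,

$$\Gamma=\frac{n_Vm_V\Gamma_V}{16\pi^2v^2E^3}\int_0^{\Delta^2}\!dt\,\frac{[(\Delta^2-t)(\Sigma^2-t)]^{3/2}}{(m_V^2-t)^2}\le\frac{n_Vm_V\Gamma_V\,\Delta^5\Sigma^3}{40\pi^2v^2E^3(m_V^2-\Delta^2)^2}.$$

This enters (B4) with $y=y_A$.

**$XX^*$.** The virtual boson has a ratio of width to mass at most $\xi=5\times10^{-5}\cot^2\beta$. With $n_A=1$ and $n_{H^\pm}=2$,

$$\sigma v\le\frac{n_Xg_X^2\,\xi\,I}{8\pi^2s},\qquad I=\frac\Sigma s\int_0^{\Delta^2}\!dt\,\frac{t\sqrt{\Delta^2-t}}{(m_X^2-t)^2}\le\frac{4\Delta^5\Sigma}{15s\,(m_X^2-\Delta^2)^2}.$$

For $m_X\ge2m_S$, $I$ is at most $4.8\times10^{-6}$, $4.3\times10^{-4}$ and $0.0165$ at $E/m_S=2.2$, $2.5$ and $3$.

For the family (12) at $E=2m_S$, replace the factor $t$ by $\Delta^2$ and extend the integral to $t=-\infty$. This gives $I\le3\pi/(16\sqrt\delta)<19$.

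**Photons.** In terms of the standard loop functions [23],

$$\sigma v=\frac{\alpha_{\rm em}^2s\,|\mathcal A|^2}{32\pi^3},\qquad|\mathcal A|\le(|A_W|+A_0)|y_V|+6\max_f|y_f|+\frac{A_0|G|}{2m_{H^\pm}^2}.$$

The factor 6 bounds the sum of the fermion loops. For the four columns of Table I, $|A_W|\le7.3,\ 7.6,\ 7.8,\ 8.3$ and $A_0\le0.37,\ 0.41,\ 0.43,\ 0.50$.

The $Z\gamma$ rate carries the relative factor $2(1-m_Z^2/s)^3\le0.16$, and its loop amplitudes are less than 2.5 times these bounds. We include it by doubling the $\gamma\gamma$ bound for $E>m_Z$.

## Appendix C: Thermal averages

With $\rho=E/m_S$, the thermal average of [16] reads

$$\langle\sigma v\rangle=\int_2^\infty\sigma v\;p(\rho)\,d\rho,\qquad p=\frac x8\,\rho^3\sqrt{\rho^2-4}\;\frac{K_1(\rho x)}{K_2(x)^2}.$$

The total weight is $\langle s/(4E_1E_2)\rangle\le1$. We have $K_1\le K_2$, and $\sqrt z\,e^zK_2(z)$ decreases to $\sqrt{\pi/2}$. Therefore

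$$\frac{K_1(\rho x)}{K_2(x)^2}\le\frac{K_2(\rho x)}{K_2(x)^2}\le\sqrt{\frac{2x}{\pi\rho}}\;e^{-(\rho-2)x}.\tag{C1}$$

**Weights.** For $\rho\ge\rho_0$, the logarithmic derivative of $\rho^{5/2}\sqrt{\rho^2-4}$ is at most $k=5/(2\rho_0)+\rho_0/(\rho_0^2-4)$. Integrating over $\rho$ and then over $x\ge20$, the weight of $\rho\ge\rho_0$ in $\bar\sigma$ is at most

$$\frac{\sqrt{40/\pi}\;\rho_0^{5/2}\sqrt{\rho_0^2-4}\;e^{-20(\rho_0-2)}}{8\,(20-k)(\rho_0-2)}.$$

This is below $0.017$ for $\rho_0=2.2$ and below $3.4\times10^{-5}$ for $\rho_0=2.5$.

**High energies.** Contact and $s$-channel annihilation proceed in the $J=0$ wave. Unitarity for identical particles then gives $\sigma\le8\pi/(s-4m_S^2)$ [24]. Higher waves arise from $S$ exchange into two CP-even bosons, whose thermal weight is of order $e^{-85}$ or less.

Using $\int_a^\infty z^2K_1(z)\,dz=a^2K_2(a)$, the region $\rho\ge3$ contributes at most

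$$\frac{18\pi}{m_S^2}\,\frac{K_2(3x)}{K_2(x)^2}$$

to $\langle\sigma v\rangle$. By (C1), it contributes at most $1.21\times10^{-8}/m_S^2$ to $\bar\sigma$.

**The $AA$ channel.** Here $\sigma v=g_A^2\sqrt{1-4m_A^2/s}\,/(16\pi s)$, which gives the upper bound in (14). For the lower bound, use $K_1(z)\ge\sqrt{\pi/(2z)}\,e^{-z}$ and

$$\sqrt{(s-4m_A^2)(s-4m_S^2)}\ge(E-2m_A)\sqrt{8m_SE}.$$

The remaining integral is elementary. For $x\ge25$ one has $K_2(x)^2\le1.16\,\pi e^{-2x}/(2x)$, so

$$\langle\sigma v\rangle_{AA}\ge\frac{g_A^2\,e^{-2\delta x}}{1.16\cdot32\,\pi^{3/2}m_S^2\sqrt x}.$$

With $g_A^2\ge3.92\kappa_1^2$ this is the lower bound in (14).
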